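# Dissociation with algebraicity: an exact criterion and strong property (T)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barritault, Jahel and Joseph proved that weak elimination of imaginaries and an infinitary amalgamation property make a permutation group dissociated. We replace their sufficient condition by a necessary and sufficient one, in a framework that allows algebraicity. This reduces the unitary representation theory of several new groups to that of explicit locally compact groups. Examples are the automorphism group of a countable algebraically closed field extension of infinite transcendence degree, and that of any countable saturated structure of finite Morley rank. We also answer their question on strong property (T), with optimal constants, and extend stabilizer rigidity to automorphism groups of fields.

## 1. Introduction

Let $\Omega$ be countably infinite and let $G\le \mathrm{Sym}(\Omega)$ be closed. A *representation* is a strongly continuous unitary representation on a Hilbert space $H$. For any $S\subseteq\Omega$, let $G_S$ and $G_{\{S\}}$ be its pointwise and setwise stabilizers. Let $H_S$ be the space of $G_S$-fixed vectors and $p_S$ the projection onto it.

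A vector is *smooth* if its stabilizer is open. Smooth vectors are dense. By the Alaoglu–Birkhoff theorem, $p_S\xi$ lies in the closed convex hull of $G_S\xi$.

### Known results

The group $G$ is *dissociated* if $p_Ap_B=p_{A\cap B}$ for all finite $A,B$, in every representation. By [BJJ2], dissociation gives a classification of the representations, property (T), a Howe–Moore criterion, and rigidity of non-singular actions, stabilizers and invariant processes. That paper asks whether it also gives *strong* property (T), that is, a finite Kazhdan set. Its main criterion is the following.

> If a countable ultrahomogeneous relational structure $M$ weakly eliminates imaginaries and has $\sigma$-SAP, then $\mathrm{Aut}(M)$ is dissociated.

Here $\sigma$-SAP means that, among countable structures embeddable in $M$, any two extensions of a structure by finitely many points have a disjoint amalgam.

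This has two limitations. First, $\sigma$-SAP is not necessary: it fails for the rational Urysohn space, whose isometry group is dissociated [BJJ1]. Second, a dissociated group without fixed points has *no algebraicity*, meaning that for finite $A$ all $G_A$-orbits outside $A$ are infinite. This excludes fields and vector spaces.

The other relevant results are these.

* Tsankov classified the representations of Roelcke precompact $G$ [T1]. The corresponding orthogonality relations are in [JT, T2].
* Roelcke precompact Polish groups have property (T) [ET, I].
* Tsankov proved a de Finetti theorem for primitive groups without algebraicity under a uniformity assumption [T2].
* Chevalier and Hrushovski proved a structure theorem for interpretable Hilbert spaces whose inner product is definable and which are scattered [CH]. We make neither assumption.
* Rovinsky studied smooth representations and open subgroups of automorphism groups of fields [R].

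### New results

Let $r$ be a $G$-invariant, increasing, submodular function from the finite subsets of $\Omega$ to $\mathbb N$, with $r(\emptyset)=0$. The *flats* are the sets
$$\mathrm{cl}(A)=\{a: r(A\cup\{a\})=r(A)\},\qquad A\text{ finite}.$$
They may be infinite. Extend $r$ to all subsets by taking suprema. Write $r(A/B)=r(A\cup B)-r(B)$, and write $A\downarrow_XB$ if $r(A/X\cup B)=r(A/X)$. We call $r$ a **rank for $G$** if it satisfies:

**(E)** For all flats $A,B,X$ there is $g\in G_X$ with $gA\downarrow_XB$.

Call $G$ **$r$-dissociated** if $p_Xp_Y=p_{X\cap Y}$ for all flats $X,Y$, in every representation. Put $O=\mathrm{cl}(\emptyset)$ and $L_X=G_{\{X\}}/G_X$. We also consider the condition:

**(W)** For all flats $X,Y$, the group $\langle G_X,G_Y\rangle$ is dense in $G_{X\cap Y}$.

By Neumann's lemma, cardinality is a rank exactly when $G$ has no algebraicity. For this rank, $r$-dissociation is dissociation, and (W) is weak elimination of imaginaries [BJJ2, §1.2].

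**Theorem A.** *Let $r$ be a rank for $G$. The following are equivalent.*

* *(a) $G$ is $r$-dissociated.*
* *(b) Every representation is a direct sum of representations $\mathrm{Ind}_{G_{\{X\}}}^G\sigma$, with $X$ a flat and $\sigma$ a representation of $L_X$.*
* *(c) (W) holds, and for every smooth vector $\xi$ of every representation there is $\varepsilon>0$ such that, for each flat $B$, either $\xi\in H_B$ or $\mathrm{dist}(\xi,H_B)\ge\varepsilon$.*
* *(d) (W) holds, and in every representation $p_Ap_B=p_X$ for all flats with $X\subseteq A\cap B$ and $A\downarrow_XB$.*

*In this case, let $X$ run over orbit representatives of flats. Then induction is an equivalence from the category of families of representations of the $L_X$ to the category of representations of $G$. In particular, $\widehat G=\bigsqcup_X\widehat{L_X}$.*

In the original setting the criterion is simpler, and the de Finetti theorem has a converse.

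**Theorem B.** *Suppose $G$ has no algebraicity. Let $A$ range over finite sets and $D$ over the $G_A$-orbits outside $A$. The following are equivalent.*

1. *$G$ is dissociated.*
2. *$G$ weakly eliminates imaginaries, and every smooth vector has a norm-discrete orbit.*
3. *Every $G_A$-invariant real positive semidefinite kernel on $D$ is constant off the diagonal.*
4. *Every $G_A$-invariant probability measure on $\{0,1\}^D$ is a mixture of i.i.d. measures.*

Section 3 deduces the $\sigma$-SAP theorem from this. It also shows that every locally Roelcke precompact group with no algebraicity and weak elimination of imaginaries is dissociated.

**Theorem C.** *The following groups are $r$-dissociated.*

1. *$\mathrm{Aut}(F/k)$, where $k\subset F$ are countable algebraically closed fields and $\mathrm{trdeg}(F/k)=\infty$. Here $r$ is transcendence degree over $k$, and $L_X=\mathrm{Aut}(X/k)$.*
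2. *$\mathrm{GL}(V)$, where $V$ has dimension $\aleph_0$ over a countable field $k$. Here $r$ is dimension, and $L_X=\mathrm{GL}(X)$.*
3. *$\mathrm{Aut}(M)$ acting on $M^{\rm eq}$, where $M$ is the countable saturated model of a countable $\omega$-stable theory whose types have finite $U$-rank. Here $r$ is $U$-rank, and $L_X$ is the group of elementary permutations of $X$.*

*In each case the groups $L_X$ are locally compact.*

Item 3 covers every uncountably categorical theory. Item 1 gives
$$\widehat{\mathrm{Aut}(F/k)}=\bigsqcup_{n\ge0}\widehat{L_n},\qquad L_n=\mathrm{Aut}\big(\overline{k(t_1,\dots,t_n)}/k\big).$$
For infinite $k$, the groups in items 1 and 2 have algebraicity and are not Roelcke precompact, so neither [BJJ2] nor [T1] applies.

**Theorem D.** *Suppose that one of the following holds.*

* *$G$ is $r$-dissociated for a rank $r$.*
* *$G=\mathrm{Aut}(M)$, where $M$ is the countable saturated model of any countable $\omega$-stable theory. Put $O=\mathrm{acl}^{\rm eq}(\emptyset)$.*
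* *$G$ is the automorphism group of a countable structure with a stationary independence relation over all finite sets, including $\emptyset$ [TZ]. Put $O=\emptyset$.*

*Then for each $m\ge2$ there are $f_1,\dots,f_m\in G_O$ such that, in every representation,*
$$\sum_{i=1}^m\|f_i\xi-\xi\|^2\ge\big(2m-2\sqrt{2m-1}\big)\,\|\xi-p_O\xi\|^2. \tag{1}$$
*Hence $G$ has (strong) property (T) if and only if $G/G_O$ does. In particular, every dissociated group has a two-element Kazhdan set, and $G$ always has property (T) in the second and third cases.*

*If $G_O=G$ and $G$ has an infinite orbit, the resulting Kazhdan constant $\kappa_m=(2-2\sqrt{2m-1}/m)^{1/2}$ is the largest possible for an $m$-element set.*

This answers the question of [BJJ2]. The constant $\kappa_m$ was obtained for Urysohn spaces in [BJJ1].

**Theorem E.** *Let $G$ be $r$-dissociated with $G_O=G$, and let $G\curvearrowright(Z,\mu)$ be an ergodic Borel probability-preserving action. Then either one orbit is conull, or some flat $X\ne O$ is preserved by $\mathrm{Stab}(z)$ for a positive-measure set of $z$.*

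*For $\mathrm{Aut}(F/k)$, every such action is essentially transitive or essentially free. For $\mathrm{GL}(V)$ with $k$ infinite, it is essentially transitive or almost every stabilizer consists of scalars.*

The remaining consequences of dissociation are extended in Proposition 6.1.

## 2. Proof of Theorem A

Submodularity gives the following facts, as for matroids.

* We have $r(\mathrm{cl}A)=r(A)$. The flats form a countable lattice with meet $\cap$, join $\vee$ and least element $O$. The function $r$ is strictly increasing on it.
* The number $r(A/B)$ depends only on the closures of $A$ and $B$, and is non-increasing in $B$.
* The relation $\downarrow_X$ is symmetric and passes to subflats on either side.
* For $X\subseteq Y\subseteq Z$, we have $A\downarrow_XZ$ if and only if $A\downarrow_XY$ and $A\downarrow_YZ$.
* If $X\subseteq A\cap B$ and $A\downarrow_XB$, then $A\cap B=X$.

The group $G_{\{X\}}$ is open and commutes with $p_X$, so smooth vectors are dense in $H_X$. Condition (W) implies $H_X\cap H_Y=H_{X\cap Y}$.

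If $Y\not\subseteq B$ are flats, then *the $G_B$-orbit of $Y$ is infinite*. Otherwise, let $C$ be the join of $B$ and this orbit, and choose $g\in G_B$ with $gY\downarrow_BC$. Then $r(Y/B)=r(gY/C)=0$, a contradiction.

In any representation, define
$$K_X=\{\eta\in H_X:\ p_C\eta=0\text{ for every flat }C\not\supseteq X\}.$$
These spaces are pairwise orthogonal, $gK_X=K_{gX}$, and $G_X$ acts trivially on $K_X$. Thus $\bigoplus_XK_X$ is the direct sum of the representations $\mathrm{Ind}_{G_{\{X\}}}^GK_X$, over orbit representatives $X$.

### (b) implies (a) and (c)

By (b), $H=\bigoplus_YV_Y$, where $gV_Y=V_{gY}$ and $G_Y$ fixes $V_Y$ pointwise. The components of a $G_B$-fixed vector have constant norm along $G_B$-orbits of flats, so they vanish on infinite orbits. Hence
$$H_B=\bigoplus_{Y\subseteq B}V_Y. \tag{2}$$
This proves (a) and shows that $V_Y=K_Y$. Intertwiners commute with all $p_B$. They therefore preserve the spaces $K_Y$ and are determined by their restrictions to them. So $H\mapsto(K_X)_X$ is inverse to induction, which proves the last assertion of the theorem.

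Let $\xi=\sum\xi_Y\neq0$ be smooth. The flats $Y$ with $\xi_Y\ne0$ all lie in one flat. Their join is therefore the join of finitely many of them, say $Y_1,\dots,Y_n$. If $\xi\notin H_B$, then some $Y_i\not\subseteq B$, so $\mathrm{dist}(\xi,H_B)\ge\min_i\|\xi_{Y_i}\|$.

It remains to prove (W). Put $J=\langle G_X,G_Y\rangle$. For every sufficiently large finite $C$, the group $G_C$ normalizes $J$, so $U=JG_C$ is an open subgroup. By (a), the vector $\delta_U\in\ell^2(G/U)$ is fixed by $G_{X\cap Y}$. Thus $G_{X\cap Y}\subseteq JG_C$ for all large $C$, which gives (W).

The last paragraph uses only (a), so it also shows that **(a) implies (d)**.

### (c) implies (d)

This step is a version of the tail argument of [T2, BJJ2] that does not use cofinite sets.

Fix flats $X\subseteq A$ and a smooth $\xi\in H_A$. Let $\mathcal B$ be the set of flats $B\supseteq X$ with $B\downarrow_XA$. Put
$$s=\sup_{B\in\mathcal B}\|p_B\xi\|^2,\qquad \delta(B)=\big(s-\|p_B\xi\|^2\big)^{1/2}.$$
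The group $G_A$ preserves $\mathcal B$ and $\delta$. For $B\subseteq B'$ in $\mathcal B$, Pythagoras gives
$$\|p_{B'}\xi-p_B\xi\|\le\delta(B). \tag{3}$$

If $B,C\in\mathcal B$ and $C\downarrow_AB$, then $B\vee C\in\mathcal B$. Indeed, transitivity gives $C\downarrow_XA\vee B$, and hence $A\downarrow_BB\vee C$. Together with $A\downarrow_XB$, this gives $A\downarrow_XB\vee C$.

Given $B,B',C\in\mathcal B$, choose $g\in G_A$ with $gC\downarrow_AB\vee B'$. Applying (3) twice inside $B\vee gC$ gives
$$\|p_B\xi-p_{gC}\xi\|\le\delta(B)+\delta(C),$$
and likewise for $B'$. Since $\delta(C)$ can be arbitrarily small,
$$\|p_B\xi-p_{B'}\xi\|\le\delta(B)+\delta(B').$$
So there is a unique vector $\tau$ with $\|\tau-p_B\xi\|\le\delta(B)$ for all $B\in\mathcal B$. It satisfies $\|\tau\|^2=s$ and $p_X\tau=p_X\xi$.

By uniqueness, $\tau$ is fixed by every element that fixes $\xi$ and preserves $A$ and $X$. Thus $\tau$ is smooth and lies in $H_A$. Since $\inf_{B\in\mathcal B}\mathrm{dist}(\tau,H_B)=0$, condition (c) puts $\tau$ in $H_B$ for some $B\in\mathcal B$. By (W), $\tau\in H_{A\cap B}=H_X$.

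Hence $\tau=p_X\xi$ and $\delta(X)=0$. By (3), $p_B\xi=p_X\xi$ for every $B\in\mathcal B$. Density of smooth vectors in $H_A$ gives $p_Bp_A=p_X$, and (d) follows by taking adjoints.

### (d) implies (b)

Two flats need not be independent over their intersection, so (d) covers only some pairs. We handle this by an extremal choice of flat. Applying (d) to $A\vee X$ and $Y$ gives
$$X\subseteq Y,\quad A\downarrow_XY,\quad \xi\in H_A\qquad\Longrightarrow\qquad p_Y\xi=p_X\xi. \tag{4}$$

Suppose that the invariant subspace $N=(\bigoplus K_X)^\perp$ is nonzero. Choose a flat $A$ and a nonzero $\xi\in N\cap H_A$. Among the flats $B$ with $p_B\xi\ne0$, first maximize $r(A/B)$, and then minimize $r(B)$. Put $\eta=p_B\xi\in N$. We show that $\eta\in K_B$, which is a contradiction.

Let $C$ be a flat with $p_C\eta\ne0$. We must show that $B\subseteq C$. Moving $C$ by $G_B$ changes neither the assumption nor the conclusion, so we may assume $C\downarrow_BA$. Put $D=B\vee C$.

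By (4), $p_D\xi=\eta$. Therefore $p_C\xi=p_C\eta\ne0$, and the choice of $B$ gives
$$r(A/C)\le r(A/B)=r(A/D)\le r(A/C).$$
So $A\downarrow_CD$, and (4) gives $\eta=p_D\xi=p_C\xi\in H_C$.

By (W), $\eta\in H_{B\cap C}$, so $p_{B\cap C}\xi=\eta\ne0$. Since $r(A/B\cap C)\ge r(A/B)$, the choice of $B$ forces $r(B\cap C)=r(B)$. Thus $B\subseteq C$. ∎

## 3. Groups without algebraicity

**Proof of Theorem B.** We use cardinality as the rank.

*1 ⇒ 2.* Theorem A gives (W). Write a nonzero smooth vector as a finite sum $\xi=\sum\xi_Y$ with $0\neq\xi_Y\in K_Y$, and let $A$ be the union of these $Y$. If $\|g\xi-\xi\|<\min\|\xi_Y\|$, then each $gY\subseteq A$, so $gA=A$. Thus $g\xi$ lies in the finite set $G_{\{A\}}\xi$, and the orbit is discrete.

*2 ⇒ 1.* Choose $\varepsilon>0$ such that $\|g\xi-\xi\|<2\varepsilon$ implies $g\xi=\xi$. If $\mathrm{dist}(\xi,H_B)<\varepsilon$, then $G_B$ fixes $\xi$. So condition (c) of Theorem A holds.

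*1 ⇒ 4.* Every representation of $G_A$ is contained in the restriction of its induction to $G$. It therefore satisfies $p_Bp_C=p_{B\cap C}$ for finite $B,C\supseteq A$. Apply this to the Koopman representation on $L^2(\{0,1\}^D)$. Given the $G_A$-invariant $\sigma$-algebra, each coordinate is independent of any finite set of other coordinates. The conditional laws agree by transitivity.

*4 ⇒ 3.* Normalize a nonzero kernel $\varphi$ to equal $1$ on the diagonal. Take the signs of the centred Gaussian process with covariance $\varphi$. The signs at $a$ and $b$ differ with probability $\pi^{-1}\arccos\varphi(a,b)$. By 4, this is the same for all $a\ne b$.

*3 ⇒ 1.* Let $a\notin A$ and $\xi\in H_{A\cup\{a\}}$. Put $\xi_{ga}=g\xi$ for $g\in G_A$. The kernel $\mathrm{Re}\langle\xi_b,\xi_{b'}\rangle$ has a constant off-diagonal value $\beta$. For finite nonempty $S\subseteq G_Aa$, let $m_S$ be the average of the $\xi_b$ over $S$. Then
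$$\|m_S-m_T\|^2=(\|\xi\|^2-\beta)\,\big\|\,1_S/|S|-1_T/|T|\,\big\|_{\ell^2}^2.$$
So $m_S$ converges to a $G_A$-fixed vector $\eta$ as $|S|\to\infty$.

Let $B\supseteq A$ be finite with $a\notin B$. Taking $S$ inside the infinite orbit $G_Ba$ gives $p_B\xi=p_Bm_S\to\eta$. This includes the case $B=A$, so $p_Bp_{A\cup\{a\}}=p_A$.

Now take arbitrary finite $B,C$. If $c\in C\setminus B$ and $C'=C\setminus\{c\}$, then
$$p_Bp_C=p_Bp_{B\cup C'}p_C=p_Bp_{C'}.$$
Induction gives $p_Bp_C=p_{B\cap C}$. ∎

The next condition is purely group-theoretic. It is modelled on the uniformity conditions of [T2].

**(U)** For every finite $A$ and $a\in A$, there are $n\geq 1$ and $h\in G$ with $ha\notin A$ such that $h\in(G_AG_B)^n$ for every finite $B\not\ni a$.

**Corollary 3.1.** *Suppose $G$ has no algebraicity and weakly eliminates imaginaries. If (U) holds, then $G$ is dissociated. Condition (U) holds under $\sigma$-SAP, and it holds if $G$ is locally Roelcke precompact.*

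*Proof.* Let $\xi$ be smooth. By (W) there is a least finite $A$ with $\xi\in H_A$, and the stabilizer of $\xi$ preserves $A$. If $\xi\notin H_B$, choose $a\in A\setminus B$ and the corresponding $n,h$. Then
$$0<\|h\xi-\xi\|\le2n\,\mathrm{dist}(\xi,H_B).$$
There are finitely many choices of $a$, so condition (c) of Theorem A holds.

Assume $\sigma$-SAP. Amalgamate $M$ with itself over $M\setminus\{a\}$, obtaining $M\cup\{a'\}$. For finite $B\not\ni a$, use ultrahomogeneity to embed $A\cup B\cup\{a'\}$ into $M$ over $A\cup B$. Let $a_B$ be the image of $a'$. Some $g_B\in G$ fixes $(A\cup B)\setminus\{a\}$ and sends $a$ to $a_B$. All the $a_B$ lie in one $G_A$-orbit outside $A$. Hence $h=g_\emptyset\in G_Ag_BG_A$, and (U) holds with $n=2$.

Assume that $G$ is locally Roelcke precompact. Then $G_C$ is a Roelcke precompact subset of $G$ for some finite $C$. After conjugating, we may assume $a\notin C$. Let finite sets $B_j\supseteq C$ increase to $\Omega\setminus\{a\}$, and choose $g_j\in G_{B_j}$ with $g_ja\notin A$. Infinitely many $g_j$ lie in one double coset $G_AhG_A$. This $h$ satisfies (U) with $n=2$. ∎

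**Example.** Condition 3 can be checked directly where $\sigma$-SAP fails. In the rational Urysohn space, an invariant kernel on $D$ is a function $\varphi$ of the distance. If the distance $s$ occurs in $D$, then every finite rational metric space of diameter at most $s$ embeds in $D$.

Let $0<t\le u\le\min(2t,s)$ be rational. Take two $n$-point sets with distance $t$ within each set and distance $u$ between them. Test positivity on the vector equal to $1$ on one set and $-1$ on the other. Letting $n\to\infty$ gives $\varphi(t)\ge\varphi(u)$, and exchanging $t$ and $u$ gives equality. So $\varphi$ is constant on positive distances. This recovers dissociation for this space, first proved in [BJJ1].

## 4. Proof of Theorem C

Let $\mathcal L$ be a $G$-invariant, upward directed family of subsets of $\Omega$. Let $\downarrow$ be an invariant ternary relation on $\mathcal L$ that is preserved when its left argument shrinks. Consider the stationarity condition:

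**(S)** If $X\subseteq A\cap B$, $g\in G_X$, $A\downarrow_XB$ and $gA\downarrow_XB$, then some $h\in G_B$ agrees with $g$ on $A$.

**Lemma 4.1.** *If (E) and (S) hold on $\mathcal L$, then $p_Ap_B=p_X$ whenever $X\subseteq A\cap B$ and $A\downarrow_XB$.*

*Proof.* Let $\xi\in H_A$ and $\eta\in H_B$. Choose a finite convex combination $\zeta=\sum\lambda_ig_i\xi$, with $g_i\in G_X$, within $\varepsilon$ of $p_X\xi$. Apply (E) to a member of $\mathcal L$ containing all the $g_iA$. This gives $u\in G_X$ with $ug_iA\downarrow_XB$ for all $i$.

By (S), $ug_i\xi\in G_B\xi$, so $\langle u\zeta,\eta\rangle=\langle\xi,\eta\rangle$. Also $u\zeta$ is within $\varepsilon$ of $p_X\xi$. Letting $\varepsilon\to0$ gives $\langle\xi,\eta\rangle=\langle p_X\xi,\eta\rangle$. ∎

The next lemma is of a known type; compare [La, R, LP].

**Lemma 4.2.** *Let $r$ be a rank satisfying (S). Suppose that, for flats $X,Y\subseteq D$, the relations $A\downarrow_XD$ and $A\downarrow_YD$ together imply $A\downarrow_{X\cap Y}D$. Then (W) holds.*

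*Proof.* Put $J=\langle G_X,G_Y\rangle$, $Z=X\cap Y$ and $D=X\vee Y$. Given a flat $A\supseteq Z$, choose $j\in J$ maximizing $r(jA/D)$. By (E), some $u\in G_X$ has $r(ujA/D)=r(jA/X)$. Maximality gives $jA\downarrow_XD$. Similarly $jA\downarrow_YD$, and so $jA\downarrow_ZD$.

Let $g\in G_Z$. In the same way, choose $j'\in J$ with $j'gA\downarrow_ZD$. By (S), some $h\in G_D\le J$ agrees with $j'gj^{-1}$ on $jA$. Then $j'^{-1}hj\in J$ agrees with $g$ on $A$. Since $A$ is arbitrary, $J$ is dense in $G_Z$. ∎

**Proof of Theorem C.** Let $M$ be countable, saturated and $\omega$-stable. Let $\mathcal L$ consist of the sets $\mathrm{acl}^{\rm eq}(A)$ with $A\subseteq M^{\rm eq}$ finite, and let $\downarrow$ be nonforking. We use the following standard facts [P, Ch. 1].

* Nonforking extensions exist, and are unique over $\mathrm{acl}^{\rm eq}$-closed sets.
* A type over $A$ has finitely many extensions to $\mathrm{acl}^{\rm eq}(A)$.
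* For $\mathrm{acl}^{\rm eq}$-closed $X\subseteq D$, we have $a\downarrow_XD$ exactly when the canonical base of $\mathrm{tp}(a/D)$ lies in $X$.
* If $U$-ranks are finite, then $U(ab/C)=U(a/bC)+U(b/C)$. An extension is nonforking exactly when it has the same $U$-rank.

By the second fact, a type over a member of $\mathcal L$ is determined by its restriction to a finite set. It is therefore realized in $M^{\rm eq}$. Elementary bijections extend to algebraic closures. Back-and-forth now extends every elementary bijection between members of $\mathcal L$ to an automorphism. With the first fact, this gives (E) and (S).

It also shows that $G_{\{X\}}$ maps onto the group of elementary permutations of $X$. By the open mapping theorem for Polish groups, that group is topologically isomorphic to $L_X$. If $X=\mathrm{acl}^{\rm eq}(A)$, the stabilizer of $A$ in $L_X$ is open and has finite orbits on $X$, so it is compact. Thus $L_X$ is locally compact and $L_O$ is compact. So far we have not used finiteness of $U$-rank.

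Now assume that $U$-ranks are finite. By the fourth fact, $r(A)=U(A/\emptyset)$ satisfies $r(A/B)=U(A/B)$. It is thus a rank whose flats are the members of $\mathcal L$ and whose independence relation is nonforking. The third fact gives the hypothesis of Lemma 4.2. Lemmas 4.1 and 4.2 then give condition (d) of Theorem A, proving item 3.

The field $F$ with constants for $k$, and the vector space $V$, are countable saturated strongly minimal structures with weak elimination of imaginaries. So $X\mapsto X\cap M$ identifies their imaginary flats with their real flats, preserving ranks and stabilizers. Items 1 and 2 follow. ∎

## 5. Proof of Theorem D

In each case we have a $G$-invariant directed family $\mathcal L$ that covers $\Omega$ and has least element $O$. It consists respectively of the flats, the sets $\mathrm{acl}^{\rm eq}(A)$ in $\Omega=M^{\rm eq}$, or the finite sets. It has the following property:

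$(*)$ For $X,A,B\in\mathcal L$ with $X\subseteq A\cap B$, there is $u\in G_X$ such that $p_{uA}p_B=p_X$ in every representation.

In the first case this follows from (E) and Theorem A. In the other two it follows from (E) and Lemma 4.1. For $\omega$-stable structures, (E) and (S) were proved in Section 4. For stationary independence relations, they are the existence and stationarity axioms.

**Construction.** We adapt the back-and-forth constructions of [ET, I]. Enumerate $\Omega=\{\omega_0,\omega_1,\dots\}$. At stage $t$ we have a set $W_t\in\mathcal L$ and partial maps $f_1,\dots,f_m$. Each is a restriction of an element of $G$, and its domain and range are members of $\mathcal L$ contained in $W_t$. Start with $W_0=O$ and $f_i=\mathrm{id}_O$. Treat the $2m$ letters $f_i^{\pm1}$ cyclically.

Suppose that stage $t$ treats the letter $s$, currently a map $g|_D\colon D\to R$ with $g\in G$. Choose $D'\in\mathcal L$ containing $W_t\cup\{\omega_t\}$. By $(*)$ there is $u\in G_R$ such that $R'=ugD'$ satisfies $p_{R'}p_{D'}=p_R$. Extend $s$ to $ug|_{D'}$, and choose $W_{t+1}\supseteq D'\cup R'$ in $\mathcal L$.

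The resulting maps $f_i$ are permutations of $\Omega$. They lie in $G_O$ because $G$ is closed.

**The estimate.** Fix a representation. Both $H_O$ and $H_O^\perp$ are invariant, and the $f_i$ fix $H_O$ pointwise. So we may assume $H_O=0$.

With the notation of stage $t$, put $Q_t=H_{R'}\ominus H_R$. Then
$$s(H_{D'}\ominus H_D)=Q_t\subseteq H_{W_{t+1}}\ominus H_{W_t}.$$
In particular, the $Q_t$ are pairwise orthogonal. For a letter $s$, let $q_s$ be the projection onto the sum of the $Q_t$ over the stages that treat $s$.

As the construction proceeds, the spaces $H_{\mathrm{dom}\,s}$ increase from $0$, and their union is dense. The increment is $s^{-1}Q_t$ when $s$ is treated, and $Q_t$ when $s^{-1}$ is treated. Hence
$$s^{-1}q_ss+q_{s^{-1}}=1.$$

Let $\|\xi\|=1$. Put $a_s=\|q_s\xi\|^2$ and $a=\sum_sa_s\le1$. The identity gives $\|q_ss\xi\|^2=1-a_{s^{-1}}$. Splitting the inner product along $q_s$ and $1-q_s$ gives
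$$|\langle s\xi,\xi\rangle|\le\sqrt{a_s(1-a_{s^{-1}})}+\sqrt{a_{s^{-1}}(1-a_s)}.$$
By Cauchy–Schwarz,
$$\sum_{i=1}^m|\langle f_i\xi,\xi\rangle|\le\sum_s\sqrt{a_s(1-a_{s^{-1}})}\le\sqrt{a(2m-a)}\le\sqrt{2m-1}.$$
This proves (1).

**Kazhdan sets.** Property (T) and its strong form pass to quotients. Conversely, take a finite or compact Kazhdan set of $G/G_O$, with constant $\varepsilon$. Lift it to a finite or compact set $Q\subseteq G$. This is possible because compact sets lift along continuous open surjections of Polish spaces.

In a representation without invariant vectors, a unit vector has a component of norm at least $1/\sqrt2$ in $H_O$ or in $H_O^\perp$. So some element of $Q\cup\{f_1,\dots,f_m\}$ moves it by at least $\min(\varepsilon,\kappa_m)/\sqrt2$. The quotient $G/G_O$ is compact in the second case of the theorem and trivial in the third.

Now let $G$ be dissociated in the sense of [BJJ2], possibly with fixed points. The representation $\ell^2(G/\langle G_A,G_B\rangle)$ shows that $\langle G_A,G_B\rangle=G_{A\cap B}$ for finite $A,B$. Suppose that $a\notin A$ has a finite $G_A$-orbit, and put $A'=(A\cup G_Aa)\setminus\{a\}$. Then $G_{A'}\le G_a$, so $G=\langle G_{A'},G_a\rangle=G_a$. By Neumann's lemma, $r(A)=|A\setminus\mathrm{Fix}(G)|$ is therefore a rank. The group $G$ is $r$-dissociated and $G_O=G$, so (1) with $m=2$ gives a two-element Kazhdan set.

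**Optimality.** Let $Ga$ be an infinite orbit, so that $\ell^2(Ga)$ has no nonzero invariant vector. Let $g_1,\dots,g_m\in G$ be arbitrary. The free group on $s_1,\dots,s_m$ acts on $Ga$ through $s_i\mapsto g_i$.

For $0<\lambda<(2m-1)^{-1/2}$, let $v$ be the unit vector in $\ell^2$ of the free group that is proportional to $\gamma\mapsto\lambda^{|\gamma|}$. Summing geometric series gives $\langle s_iv,v\rangle=2\lambda/(1+\lambda^2)$. Define a unit vector in $\ell^2(Ga)$ by
$$w(x)=\Big(\sum_{\gamma a=x}v(\gamma)^2\Big)^{1/2}.$$
The reverse triangle inequality gives $\|g_iw-w\|\le\|s_iv-v\|$. The right side tends to $\kappa_m$ as $\lambda\to(2m-1)^{-1/2}$. ∎

## 6. Ergodic theory

For a probability-preserving action, let $\mathcal I_X$ be the $\sigma$-algebra of sets that are invariant modulo null sets under $G_X$. An action is *ergodic* if every set that is $G$-invariant modulo null sets is null or conull.

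**Proposition 6.1.** *Let $G$ be $r$-dissociated.*

1. *In every probability-preserving action, $\mathcal I_X$ and $\mathcal I_Y$ are conditionally independent over $\mathcal I_{X\cap Y}$.*
2. *Every non-singular action on a standard probability space is a countable disjoint union of actions induced from groups $G_{\{X\}}$. In each inducing action, $G_X$ preserves an equivalent probability measure.*
3. *If $G_O=G$ and $G_{\{X\}}$ is coarsely bounded for every flat $X\ne O$, then $G$ has the Howe–Moore property.*

*Proof.* Item 1 is $r$-dissociation of the Koopman representation.

For item 2 we follow [T2]. In the Koopman representation, choose $X$ of least rank with $H_X\ne0$. The space $H_X$ is separable and closed under absolute values. So it contains a function $f\ge0$ of largest support $E$, and $G_{\{X\}}$ preserves $E$. If $gX\ne X$, then $H_{X\cap gX}=0$. Thus $gf\perp f$, and $gE\cap E$ is null. The action on the union of the translates of $E$ is therefore induced from $E$. The group $G_X$ preserves the finite measure $f^2\,d\mu$. An exhaustion argument finishes the proof.

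For item 3, a representation without invariant vectors is $\bigoplus_{X\neq O}K_X$. A coefficient between $K_X$ and $K_Y$ vanishes outside $\{g:gX=Y\}$, which is empty or a coset of $G_{\{X\}}$. Every coefficient is a uniform limit of finite sums of these, so it vanishes at infinity. ∎

**Proof of Theorem E.** The case division follows the ideas of [AFKP, JJ]. For finite $A$, let $\mathcal J_A$ be the $\sigma$-algebra of Borel sets that are *exactly* $G_A$-invariant. Each such set has countably many $G$-translates.

*Case 1: $\mu$ is purely atomic on every $\mathcal J_A$.* Every standard Borel $G$-space embeds equivariantly into a space of countable relational structures on $\Omega$ [BK, §2.7]. So countably many sets in $\bigcup_A\mathcal J_A$ separate the points of $Z$.

Choose a countable $G$-invariant Boolean algebra $\mathcal C\subseteq\bigcup_A\mathcal J_A$ that contains these sets, contains representatives of all atoms of all $\mathcal J_A$, and is closed under the maps $U\mapsto G_AU$. Let $Z_0$ be the set of points that lie in no null member of $\mathcal C$ and that, for each $A$, lie in an atom of $\mathcal J_A$ belonging to $\mathcal C$. The set $Z_0$ is conull and invariant.

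For $x,y\in Z_0$, write $x\equiv_Ay$ if they lie in the same members of $\mathcal C\cap\mathcal J_A$. This holds as soon as they lie in a common atom of $\mathcal J_A$ belonging to $\mathcal C$.

Suppose that $x\equiv_Ay$ and $A\subseteq B$. Let $U\in\mathcal C$ be an atom of $\mathcal J_B$ containing $y$. Then $G_AU$ contains $y$, and hence $x$. So $gx\equiv_By$ for some $g\in G_A$.

By ergodicity, any $x,y\in Z_0$ satisfy $x\equiv_\emptyset y$. Apply the preceding step alternately on the two sides. We obtain increasing finite sets $A_n$ and elements $g_{n+1}\in G_{A_n}g_n$ such that $g_nx\equiv_{A_n}y$, and both $A_n$ and $g_n^{-1}A_n$ exhaust $\Omega$. The limit $g\in G$ satisfies $gx\equiv_{A_n}y$ for all $n$, so $gx=y$. Thus $Z_0$ is a single orbit.

*Case 2: $\mu$ is not purely atomic on some $\mathcal J_A$.* Choose a $\mathcal J_A$-measurable $t\colon Z\to[0,1]$ whose law is not purely atomic. Let $N$ be the set where the value of $t$ is not an atom of this law, so that $\mu(N)>0$.

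For each of the countably many cosets $gG_A$, put $t_g(z)=t(g^{-1}z)$ and $X_g=\mathrm{cl}(gA)$. The function $t_g$ is $\mathcal I_{X_g}$-measurable. Define
$$R(z)=\bigcap\{X_g:\ t_g(z)=t(z)\}.$$
Since ranks are finite, $R(z)$ equals a finite subintersection and is a flat. If $sz=z$, then $t_{sg}(z)=t_g(z)$. So $\mathrm{Stab}(z)$ preserves $R(z)$.

We claim that $R(z)\ne O$ for almost every $z\in N$. Let $u$ be $\mathcal I_X$-measurable and $v$ be $\mathcal I_Y$-measurable, both with values in $[0,1]$. By conditional independence, almost everywhere on $\{u=v\}$ the value of $u$ is an atom of its conditional law given $\mathcal I_{X\cap Y}$. It therefore equals one of countably many $\mathcal I_{X\cap Y}$-measurable functions, namely the conditional quantiles of $u$ at rational levels.

Now suppose $X_{g_1}\cap\dots\cap X_{g_n}=O$, and iterate this observation. Almost everywhere on $\{t=t_{g_1}=\dots=t_{g_n}\}$, the function $t$ equals one of countably many $\mathcal I_O$-measurable functions. These are constant by ergodicity, so this event meets $N$ in a null set. There are countably many such events, which proves the claim.

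Put $E_X=\{z:\mathrm{Stab}(z)\le G_{\{X\}}\}$. This set is coanalytic, hence measurable. As there are countably many flats, $\mu(E_X)>0$ for some $X\ne O$. This proves the first assertion.

*Fields and vector spaces.* Assume that Case 2 holds. Here $G$ is transitive on the flats of each rank. Also $gE_X=E_{gX}$ and $E_X\cap E_Y\subseteq E_{X\cap Y}\cap E_{X\vee Y}$.

Suppose that $\mu(E_X)>0$ for flats of rank $n>1$. A flat $W$ of rank $n-1$ lies in infinitely many flats of rank $n$. Two of the corresponding events must meet in positive measure, so $\mu(E_W)>0$. Descending, we get $\mu(E_X)>0$ for flats of rank one.

By Proposition 6.1, the events $E_X$ with $r(X)=1$ are pairwise independent. Since $k$ is infinite, a flat $Y$ of rank two contains infinitely many flats of rank one. By Chebyshev's inequality, almost surely at least two of their events occur. So $\mu(E_Y)=1$. Each rank-one flat is an intersection of two rank-two flats. Thus almost every stabilizer preserves all rank-one flats. In $\mathrm{GL}(V)$ it therefore consists of scalars.

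It remains to show that if $\sigma\in\mathrm{Aut}(F/k)$ preserves every $\mathrm{cl}(x)$, then $\sigma=1$. This is a known type of statement (compare [La]), and we include a proof valid in all characteristics.

First suppose that $\sigma x=x$ for some $x\notin k$. For $y\notin\mathrm{cl}(x)$,
$$\sigma y-y\in\mathrm{cl}(y)\cap\mathrm{cl}(x+y)=k,\qquad \sigma y/y\in\mathrm{cl}(y)\cap\mathrm{cl}(xy)=k.$$
These force $\sigma y=y$. Such elements $y$ generate $F$, so $\sigma=1$.

In general, let $x\notin k$ and $g\in G_{\mathrm{cl}(x)}$. The commutator $\sigma^{-1}g^{-1}\sigma g$ preserves all rank-one flats and fixes $x$, so it is trivial. By (W), the groups $G_{\mathrm{cl}(x)}$ generate a dense subgroup of $G$. Hence $\sigma$ is central.

It follows that $\sigma x/x$ is fixed by every $g\in G$ with $gx\in k^\times x$. It is thus purely inseparable over $k(x)$, and a positive power of it is a rational function invariant under all scalings of $x$. So $\sigma x=cx$ with $c\in k$. Likewise $\sigma(x+1)=c'(x+1)$ with $c'\in k$. Comparing the two gives $c=c'=1$, so $\sigma=1$. ∎
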